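\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ntc}[2]{\underset{#2}{\overset{#1}{\circ}}}
\newcommand{\tG}{\widetilde{\Gamma}}

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}

\begin{document}

\title[A short construction of a surface with $p_g=0$ and $K^2=4$]
{A short construction of a simply connected \\ surface of general type
 with $p_g=0$ and $K^2=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14B07, 14J17}

\keywords{$\mQ$-Gorenstein smoothing, cyclic cover, surface of general type}

\begin{abstract}
 H.~Park, J.~Park and D.~Shin proved that a minimal complex surface of general
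 type with $p_g=0$ and $K^2=4$ can be simply connected. We give a short proof,
 checkable by hand, which starts from the graph of one rational function of
 degree two and an automorphism of order four of $\mP^1\times\mP^1$.
\end{abstract}

\maketitle

\section{Introduction}

 A surface of general type can share with the rational surfaces both the
 vanishing of $p_g$ and the triviality of $\pi_1$, but such surfaces are hard
 to find. Barlow~\cite{B} gave the first, with $K^2=1$. More than twenty years
 later Y.~Lee and J.~Park~\cite{LP07} reached $K^2=2$ by contracting chains of
 rational curves on a rational surface and smoothing the resulting
 singularities. H.~Park, J.~Park and D.~Shin carried this method to $K^2=3$
 in~\cite{PPS3} and to $K^2=4$ in~\cite{PPS4}.

 The construction of~\cite{PPS4} uses four singular fibers, two sections and a
 bisection of an elliptic fibration to assemble a chain of thirteen curves,
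 which contracts to a singularity of index $252$. For the existence of a
 smoothing and for minimality it appeals to the arguments of~\cite{LP07,PPS3}.
 Reyes and Urz\'ua~\cite{RU} found many more configurations with $K^2=4$ by a
 computer search. Recently Szab\'o gave two other proofs of the existence
 theorem, both assisted by computer. One takes the quotient of an arithmetic
 fake quadric by an involution~\cite{Sz1}. The other takes covers of singular
 Godeaux surfaces, and it also yields $K^2=5$ and $6$~\cite{Sz2}.

 The aim of this paper is a proof for $K^2=4$ in which every computation is
 small enough to be written out. We keep the method of Lee and Park and add an
 action of $G=\mZ/4\mZ$. Up to this symmetry, the construction consists of one
 curve in $\mP^1\times\mP^1$, five blow-ups over one point, and one chain of
 four curves, of index $8$. No elliptic fibration is needed. Ampleness of the
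 canonical class comes down to two intersection numbers, smoothability to five
 linear equations, and simple connectivity to one relation.

 The symmetry does more than shorten the bookkeeping. The usual condition for
 smoothability, $H^2(X,T_X)=0$, allows at most two Wahl singularities when
 $p_g=0$ and $K^2=4$~\cite[\S4]{RU}. Our singular surface $X$ has four small
 ones, so it fails this condition. However, the $G$-invariant part of
 $H^2(X,T_X)$ vanishes, and that is enough.

 Several of the ideas are borrowed. Smoothing a surface by smoothing a
 quotient of it goes back to Lee and Park~\cite{LPH}; see
 also~\cite{PPS8,PSU}. The arguments for ampleness and for the fundamental
 group follow the pattern of~\cite{LP07,PPS4,RS}, and the numerical formulas
 of~\cite{RU} guided the search for the configuration. Cyclic covers of degree
 four branched at singularities $A_1+2A_3$, like the one below, occur in the
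 work of Borisov and Rito~\cite{BR}. The closest earlier examples are
 Szab\'o's fourfold cyclic covers of Godeaux surfaces
 in~\cite[\S\S6.5, 6.9]{Sz2}. What is new here is the configuration and the
 proof it gives; we make no claim that the deformation type is new. We prove
 the theorem of~\cite{PPS4} in the following form.

\begin{theorem}\label{thm-main}
 There is a simply connected smooth complex projective surface with $p_g=0$,
 $K^2=4$ and $K$ ample. In particular it is minimal and of general type.
\end{theorem}

\begin{remark}
 The whole proof is in \S\ref{section:main}. Quotients of the same surface
 give simply connected examples with $K^2=2$ and $K^2=1$
 (\S\ref{section:more}), and the result of~\cite{PPS4} on Einstein metrics
 follows at once (\S\ref{section:einstein}).
\end{remark}

\section{Main construction}\label{section:main}

 Let $Y=\mP^1\times\mP^1$, with affine coordinates $(x,y)$, and let
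 $G\cong\mZ/4\mZ$ be generated by
 \[ \sigma(x,y)=(y,-x). \]
 The action is free outside the four points of $\{0,\infty\}^2$. Let
 $\Gamma_0\subset Y$ be the graph $y=g(x)$ of the degree two rational function
 \[ g(x)=1+\frac{8(3-x)}{r(x)},\qquad r(x)=5(x-1)^2-4 . \]
 Put $\Gamma_i=\sigma^i(\Gamma_0)$ and $p_i=\sigma^i(1,-3)$, with indices
 modulo $4$. For curves, a letter without its index denotes the sum over all
 $i$. Thus $\Gamma=\sum\Gamma_i$ has bidegree $(6,6)$, so $\Gamma\sim-3K_Y$.
 It misses $\{0,\infty\}^2$, because $g(0)=25$ and $g(\infty)=1$.

 We have $r(1+z)=5z^2-4$ and $r(-1-z)=r(3+z)=16+20z+5z^2$. Hence
\begin{equation}\label{eq:taylor}
\begin{aligned}
 g(1+z)&=-3+2z-5z^2+\tfrac52z^3+\cdots,\\
 g(-1-z)&=3-2z+\tfrac{15}{8}z^2+\cdots,\\
 g(3+u)&=1-\tfrac12u+\tfrac58u^2-\tfrac58u^3+\cdots.
\end{aligned}
\end{equation}
 So $p_0$ lies on $\Gamma_0$, on $\Gamma_1=\{(g(s),-s)\}$ and on
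 $\Gamma_2=\{y=-g(-x)\}$. It does not lie on $\Gamma_3$, since $g(-3)\ne-1$.
 Near $p_0$ put $x=1+z$ and write $\Gamma_j$ as $y=\varphi_j(z)$. Solving
 $g(3+u)=1+z$ gives $u=-2z+5z^2-15z^3+\cdots$, and therefore
\begin{equation}\label{eq:branches}
\begin{aligned}
 \varphi_0&=-3+2z-5z^2+\tfrac52z^3+\cdots,\\
 \varphi_1&=-3+2z-5z^2+15z^3+\cdots,\\
 \varphi_2&=-3+2z-\tfrac{15}{8}z^2+\cdots.
\end{aligned}
\end{equation}
 Thus at $p_0$ the curves $\Gamma_0$ and $\Gamma_1$ meet with multiplicity
 $3$, and $\Gamma_2$ meets each of them with multiplicity $2$. These
 intersections and their translates account for all of
 $\Gamma_i\cdot\Gamma_{i+1}=5=3+2$ and $\Gamma_i\cdot\Gamma_{i+2}=4=2+2$. So
 the four curves meet only at the points $p_i$.

 Blow up $p_0$, and then twice more the point where the proper transforms of
 $\Gamma_0$ and $\Gamma_1$ meet over $p_0$. Call the exceptional curves $A_0$,
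 $B_0$, $S_0$, in this order, and denote proper transforms of $\Gamma_j$ by
 $\tG_j$. Now $\tG_2$ meets $B_0$, while $\tG_0$ and $\tG_1$ meet $S_0$ at
 distinct points. Blow up $B_0\cap S_0$ and $S_0\cap\tG_1$, with exceptional
 curves $E_0$ and $F_0$ (Figure~\ref{figure:Z}). Repeat these five blow-ups
 over $p_1,p_2,p_3$ by means of $\sigma$. We obtain a rational surface $Z$
 with an action of $G$ and an equivariant morphism $\pi\colon Z\to Y$.

\begin{figure}[hbt]
\[
\xymatrix@R=1.2em{
 \overset{-2}{A_0}\ar@{-}[r] & \overset{-3}{B_0}\ar@{-}[r]\ar@{-}[d] &
 \overset{-1}{E_0}\ar@{-}[r] & \overset{-3}{S_0}\ar@{-}[r]\ar@{-}[d] &
 \overset{-1}{F_0}\ar@{-}[d] \\
 & \tG_2 & & \tG_0 & \tG_1 }
\]
\caption{The dual graph over $p_0$}
\label{figure:Z}
\end{figure}

 Each $\Gamma_i$ has self-intersection $4$ and is blown up $3+4+2$ times. So
 $Z$ contains four disjoint chains of smooth rational curves
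 \[ D_i=\ntc{-2}{A_i}-\ntc{-3}{B_i}-\ntc{-5}{\tG_{i+2}}-\ntc{-3}{S_{i+2}}, \]
 which $G$ permutes cyclically. By Artin's criterion~\cite{Artin} there is a
 contraction $f\colon Z\to X$ of these chains onto a normal projective surface
 $X$. The continued fraction $[2,3,5,3]$ equals $64/39=8^2/(8\cdot5-1)$, so
 each of the four singular points of $X$ is the Wahl singularity
 $\frac1{64}(1,39)$. This singularity is the fiber $t=0$ of the
 $\mQ$-Gorenstein smoothing
\begin{equation}\label{eq:wahl}
 \{\xi\eta=\zeta^8+t\}/\mu_8,
\end{equation}
 where $\mu_8$ acts on $(\xi,\eta,\zeta)$ with weights $(1,-1,5)$.

\begin{proposition}\label{prop:ample}
 The $\mQ$-Cartier divisor $K_X$ is ample, and $K_X^2=4$.
\end{proposition}

\begin{proof}
 We have
\begin{equation}\label{eq:discrepancy}
 f^*K_X\equiv K_Z+\tfrac18\,(3A+6B+7\tG+5S),
\end{equation}
 because by adjunction the right side has degree zero on each component of
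 $D$. It follows that
 \[ f^*K_X\cdot E_i=-1+\tfrac{6+5}{8}=\tfrac38,\qquad
    f^*K_X\cdot F_i=-1+\tfrac{7+5}{8}=\tfrac12 . \]
 The blow-ups give
\begin{align*}
 K_Z&=\pi^*K_Y+A+2B+3S+6E+4F,\\
 \pi^*\Gamma&=\tG+3A+6B+8S+14E+9F.
\end{align*}
 Substituting these and $K_Y\equiv-\frac13\Gamma$ in \eqref{eq:discrepancy},
 we find
 \[ 24f^*K_X\equiv 9A+18B+13\tG+23S+32E+24F. \]
 Hence $24K_X^2=4\,(32\cdot\frac38+24\cdot\frac12)=96$. The divisor on the
 right is effective and its support is $\pi^{-1}(\Gamma)$. An irreducible
 curve not contained in this support must meet it, since $\Gamma$ is ample on
 $Y$. So $f^*K_X$ is positive on every irreducible curve not contained in $D$,
 and $K_X$ is ample by the Nakai--Moishezon criterion.
\end{proof}

 Next we compute the invariant part of the obstruction space. Sheaves are
 taken in the analytic topology. Recall that taking $G$-invariants is exact.

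\begin{proposition}\label{prop:H2}
 $H^2(X,T_X)^G=0$.
\end{proposition}

\begin{proof}
 \emph{Step 1: from $X$ to $Y$.} Let $\mathcal T=T_Z(-\log D)$ be the sheaf of
 vector fields on $Z$ tangent to $D$. Then $R^1f_*\mathcal T=0$
 (cf.~\cite[Lemma~1]{LP07}). Indeed, $f$ is a toric resolution near $D_i$, and
 the torus action gives a map $\cO_Z^2\to\mathcal T$ there. It is injective,
 its cokernel is supported on the two noncompact invariant curves, on which
 $f$ is finite, and $R^1f_*\cO_Z=0$. Since $f_*\mathcal T\subset T_X$ has
 finite colength, we get $H^2(X,T_X)\cong H^2(Z,\mathcal T)$.

 Let $\Theta\subset T_Y$ be the sheaf of vector fields tangent to every
 $\Gamma_i$. A vector field tangent to a reduced curve vanishes at its
 singular points. It therefore lifts to the blow-up of such a point, and the
 lift is tangent to the total transform. All our blow-ups are of this kind, so
 $\Theta\subset\pi_*\mathcal T$, again with finite colength. As
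 $R^1\pi_*\mathcal T$ has finite support and $R^2\pi_*\mathcal T=0$, the Leray
 spectral sequence shows that $H^2(Y,\Theta)\to H^2(Z,\mathcal T)$ is
 surjective. These maps are equivariant, so it suffices to prove
 $H^2(Y,\Theta)^G=0$.

 Let $N=\bigoplus N_{\Gamma_i/Y}$, and define $Q$ by the exact sequence
 \[ 0\to\Theta\to T_Y\to N\to Q\to0 . \]
 We have $H^2(T_Y)=0$, and $H^1(N)=0$ since
 $N_{\Gamma_i/Y}\cong\cO_{\mP^1}(4)$. So $H^2(\Theta)$ is a quotient of the
 cokernel of $H^0(N)\to H^0(Q)$. The sheaf $Q$ is supported on the free orbit
 $\{p_i\}$. We are thus reduced to showing that $H^0(N)^G\to Q_{p_0}$ is
 surjective.

 \emph{Step 2: the stalk at $p_0$.} Let $R=\mC\{z\}$. Trivializing the normal
 bundles of the three branches by $\partial_y$, we have $N_{p_0}=R^3$, and the
 $j$th component of the image of $a\,\partial_x+b\,\partial_y$ is
 $(b-a\varphi_j')|_{\Gamma_j}$. Put $\psi_j=\varphi_j-\varphi_0$. The fields
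 $\partial_y$, $(y-\varphi_0)\partial_y$ and
 $-z(\partial_x+\varphi_0'\partial_y)$ map to
 \[ (1,1,1),\qquad(0,\psi_1,\psi_2),\qquad(0,z\psi_1',z\psi_2'). \]
 By \eqref{eq:branches}, $(0,\psi_1,0)$ and $(0,0,\psi_2)$ form a basis of
 $0\oplus z^3R\oplus z^2R$. In this basis the last two images have coordinates
 $(1,1)$ and $(3,2)$ modulo $z$, so they too form a basis. Hence the image of
 $T_{Y,p_0}$ contains the kernel of
 \[ \delta\colon R^3\to R/(z^3)\oplus R/(z^2),\qquad
    (h_0,h_1,h_2)\mapsto(h_1-h_0,\;h_2-h_0). \]
 It is therefore enough that $\delta$ map $H^0(N)^G$ onto its target. Both
 $H^0(N)^G\cong H^0(N_{\Gamma_0/Y})$ and the target have dimension five, so we
 may prove injectivity instead.

 \emph{Step 3: five linear equations.} The sections of
 $N_{\Gamma_0/Y}=g^*T_{\mP^1}$ are the fields $h(x)\partial_y$ with
 \[ h(x)=\frac{16P(x-1)}{r(x)^2},\qquad P(z)=a_0+a_1z+\dots+a_4z^4 . \]
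 Note that $h(1+z)=a_0+a_1z+(a_2+\frac52a_0)z^2+\cdots$. Since
 $\sigma_*\partial_y=\partial_x$ and $\sigma^2_*\partial_y=-\partial_y$, the
 corresponding invariant section of $N$ has components
 \[ h_0=h(1+z),\qquad h_1=\frac{h(3+u)}{g'(3+u)},\qquad h_2=-h(-1-z) \]
 at $p_0$, where $g(3+u)=1+z$ as before. Suppose that $\delta$ kills it, that
 is,
\begin{align*}
 h(-1-z)&\equiv-h(1+z) &&\pmod{z^2},\\
 h(3+u)&\equiv g'(3+u)\,h(g(3+u)) &&\pmod{u^3}.
\end{align*}
 We have $r(-1-z)^2/16\equiv16+40z$ modulo $z^2$, and
 $(r^2g')(3+u)/16=-8+\frac52u^2$. Using \eqref{eq:taylor}, the two congruences
 become
\begin{align*}
 P(-2-z)&\equiv-16a_0-(40a_0+16a_1)z &&\pmod{z^2},\\
 P(2+u)&\equiv-8a_0+4a_1u-(\tfrac52a_0+5a_1+2a_2)u^2 &&\pmod{u^3}.
\end{align*}
 Half the sum and half the difference of the values $P(\pm2)$, and then of
 $P'(\pm2)$, give
\begin{align*}
 a_0+4a_2+16a_4&=-12a_0, & 2a_1+8a_3&=4a_0,\\
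 a_1+12a_3&=20a_0+10a_1, & 4a_2+32a_4&=-20a_0-6a_1.
\end{align*}
 The two equations containing $a_3$ give $7a_0+6a_1=0$, and the other two then
 give $a_4=0$. So $(a_0,\dots,a_4)=\lambda\,(24,-28,-78,19,0)$ for some
 $\lambda\in\mC$. The coefficient of $u^2$ gives the fifth equation,
 \[ a_2+6a_3+24a_4=-(\tfrac52a_0+5a_1+2a_2), \]
 which reads $36\lambda=236\lambda$. Hence $h=0$.
\end{proof}

 To smooth $X$ we apply the following standard result to $X/G$.

\begin{theorem}[{\cite[Proposition~6.4]{Wahl}; see also \cite{Man}}]
\label{thm:global}
 Let $W$ be a normal projective surface with $H^2(W,T_W)=0$. Given a
 one-parameter deformation of each singular germ of $W$, there is a proper
 flat deformation of $W$ over a small disk which induces all of them.
\end{theorem}

\begin{proposition}\label{prop:smoothing}
 There is a $G$-equivariant smoothing $\mathcal X\to\Delta$ of $X$ over a disk
 which has the form \eqref{eq:wahl} near each singular point of $X$.
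\end{proposition}

\begin{proof}
 The quotient map $\rho\colon X\to W=X/G$ is unramified outside a finite set.
 So the reflexive sheaves $T_W$ and $(\rho_*T_X)^G$ coincide, and
 $H^2(W,T_W)=0$ by Proposition~\ref{prop:H2}. The singular points of $W$ are
 the image $w_0$ of the four singular points of $X$ and the three images
 $w_1,w_2,w_3$ of $\{0,\infty\}^2$. Theorem~\ref{thm:global} provides a
 deformation $\mathcal W\to\Delta$ which is \eqref{eq:wahl} at $w_0$ and is
 trivial at $w_1,w_2,w_3$.

 Choose disjoint Milnor neighborhoods $\mathcal U_j\subset\mathcal W$ of the
 $w_j$, with $\mathcal U_j=U_j\times\Delta$ for $j\ge1$, and shrink $\Delta$.
 Outside these neighborhoods the family is differentiably a product, by
 Ehresmann's theorem, so $\rho$ extends there as an unramified $G$-cover. This
 cover is trivial along the boundary of $\mathcal U_0$, and we complete it
 with four copies of $\mathcal U_0$. For $j\ge1$ we complete it with
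 $\rho^{-1}(U_j)\times\Delta$, which is smooth over $\Delta$. The result is
 the required family.
\end{proof}

 Let $X_t$ be the fiber of $\mathcal X$ over a small $t\neq0$.

\begin{proposition}\label{prop:pi1}
 $\pi_1(X_t)=1$.
\end{proposition}

\begin{proof}
 Let $Z_0$ be the complement in $Z$ of open regular neighborhoods of the four
 chains. Then $X_t$ is obtained from $Z_0$ by attaching four copies of the
 Milnor fiber $M$ of \eqref{eq:wahl}. The universal cover of $M$ is the Milnor
 fiber of $\xi\eta=\zeta^8$, whose boundary is connected. So
 $\pi_1(\partial M)\to\pi_1(M)$ is onto, and by van Kampen's theorem we need
 only prove $\pi_1(Z_0)=1$.

 The component of $\partial Z_0$ around $D_i$ is a lens space. Its fundamental
 group has order $64$ and is generated by a meridian $\alpha_i$ of $A_i$. By
 Mumford's presentation~\cite{Mum}, the $b$th power of the meridian of a
 $(-b)$-curve in the chain is the product of the meridians of its neighbors.
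 So the meridians along $D_i$ are
 $\alpha_i,\alpha_i^2,\alpha_i^5,\alpha_i^{23}$. Since $Z$ is simply
 connected, the $\alpha_i$ normally generate $\pi_1(Z_0)$. By symmetry they
 all have the same order $n$ in $\pi_1(Z_0)$, and $n$ divides $64$.

 The sphere $E_0$ meets $D$ transversally in just two points, one on
 $B_0\subset D_0$ and one on $S_0\subset D_2$. The annulus $E_0\cap Z_0$ shows
 that $\alpha_0^2$ is conjugate to $\alpha_2^{-23}$, which has order $n$. Thus
 $\alpha_0$ and $\alpha_0^2$ have the same order, so $n$ is odd. Hence $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 By \eqref{eq:wahl}, $8K_{\mathcal X/\Delta}$ is Cartier, and it restricts to
 $8K$ on each fiber. Ampleness is an open condition and intersection numbers
 are constant in a proper flat family. So Proposition~\ref{prop:ample} shows
 that $K_{X_t}$ is ample and $K_{X_t}^2=4$. Since $X$ has rational
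 singularities, $\chi(\cO_{X_t})=\chi(\cO_X)=\chi(\cO_Z)=1$. By
 Proposition~\ref{prop:pi1} the surface $X_t$ is simply connected. Hence
 $q(X_t)=0$, and therefore $p_g(X_t)=0$.
\end{proof}

\section{More examples}\label{section:more}

 The action of $G$ on $X_t$ also gives the existence theorems of
 Barlow~\cite{B} and of Lee and Park~\cite{LP07}.

\begin{corollary}
 The minimal resolutions of $X_t/\langle\sigma^2\rangle$ and $X_t/G$ are
 simply connected minimal surfaces of general type with $p_g=0$, and with
 $K^2=2$ and $K^2=1$ respectively.
\end{corollary}

\begin{proof}
 By construction $G$ acts freely on $X_t$ outside four points, near which it
 acts as it does on $Y$ near $\{0,\infty\}^2$. The stabilizers act there with
 determinant one. So the two quotients have only rational double points, of
 types $4A_1$ and $A_1+2A_3$. Their canonical classes pull back to $K_{X_t}$,
 and hence are ample with squares $2$ and $1$. A holomorphic $2$-form on
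 either resolution gives one on $X_t$, so $p_g=0$. Both groups are generated
 by an element with a fixed point on the simply connected surface $X_t$, so
 both quotients are simply connected by Armstrong's theorem~\cite{Arm}.
 Resolving rational double points leaves the fundamental group unchanged.
\end{proof}

\section{Einstein metrics}\label{section:einstein}

 Because minimality was obtained from ampleness, \cite[Theorem~4.1]{PPS4}
 needs no further computation.

\begin{corollary}
 The surface $X_t$ is homeomorphic to
 $\mC\mP^2\sharp5\overline{\mC\mP}^2$ and carries a K\"ahler--Einstein metric
 of negative scalar curvature.
\end{corollary}

\begin{proof}
 Noether's formula gives $b_2=6$, and $b_2^+=2p_g+1=1$. The signature $-4$ is
 not divisible by $8$, so the intersection form is odd, and Freedman's
 theorem~\cite{F} gives the homeomorphism. By the theorem of
 Aubin~\cite{Aubin} and Yau~\cite{Yau}, every compact complex manifold with
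 ample canonical bundle has such a metric.
\end{proof}

\end{document}
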